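\documentstyle[prb,aps]{revtex}

\begin{document}
\title{Resonant tunneling through a polariton gap with spatial dispersion: exact transmission and the low-concentration limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve exactly the problem of electromagnetic tunneling through a 1-{\it D} chain of interacting dipoles with an arbitrary set of defects. A single defect produces a Fano line whose transmission zero survives the spatial dispersion. For random defects of concentration $p$ we find the decay rate of the transmission in closed form, with an error $O(p)$ that is uniform in frequency. The rate depends on the decay constants $\kappa_s<\kappa_f$ of the two evanescent waves of the pure chain. As $p\to0$ it tends to $\kappa_s/3$ at the frequency of the local polariton, and to $(2\kappa_s+\kappa_f)/3$ at the frequency of the Fano zero.
\end{abstract}

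\section{Introduction}

The stop band between two polariton branches is a barrier for light. An atomic impurity can create a local polariton state inside this band,\cite{local} and simulations showed that the state makes a chain of dipoles nearly transparent at its frequency.\cite{numeric}

Deych, Yamilov, and Lisyansky\cite{DYL} explained the effect by calculating the transmission through a chain with one defect. They had to neglect the direct interaction between the dipoles, that is, the spatial dispersion, because they regarded the full $4\times4$ transfer-matrix problem as intractable. Their own estimates show, however, that this interaction is what makes the resonance tolerant of damping. Chains with dispersion and many defects were studied only numerically.

Later analytical work kept this approximation. Reference \onlinecite{MQW} identified the single-defect line as a Fano resonance\cite{Fano} and showed that it reaches unity at a frequency slightly displaced from that of the local state. Reference \onlinecite{JOSA} described the impurity band by an effective-medium method, intended for defects much closer to each other than the radius $l_0$ of a local state. In the opposite, dilute limit, impurity bands of systems with one evanescent wave are understood from the work of Schmidt, Lifshitz, and Bychkov and Dykhne.\cite{Schmidt,Lifshitz,BD,LGP} That theory does not cover a dispersive chain, which has two evanescent waves at each frequency.

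In the present paper the dispersion is retained throughout. First, we obtain the transmission coefficient for any set of defects and a general family of additional boundary conditions. For one defect we derive the line shape with controlled errors. This confirms an assumption made in Ref. \onlinecite{DYL} about the form of the answer, and disproves the expectation that dispersion removes the transmission zero. Second, we prove a closed formula, Eq. (\ref{main}), for the decay rate of the transmission through a dilute random chain. It contains a dip at the resonance and a spike at the Fano zero, and neither feature loses height as the concentration goes to zero. The spike results from a competition between the two evanescent waves; without dispersion the rate at this point is infinite.

Section II presents the exact solution and the single-defect line. Section III deals with random defects, and Sec. IV summarizes the results and their range of validity. The two statements about random matrix products used in Sec. III are proved in the Appendices.

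\section{The model and its exact solution}

\subsubsection{The model}

We use the model of Ref. \onlinecite{DYL}. Dipoles $P_n$, $n=1,\dots,N$, are located at $x=na$ and coupled to a scalar field $E(x)$:
\begin{eqnarray}
(\Omega_n^2-\omega^2)P_n+\Phi(P_{n+1}+P_{n-1})&=&\alpha E(na),\label{P}\\
E''+\frac{\omega^2}{c^2}E&=&-4\pi\frac{\omega^2}{c^2}\sum_nP_n\delta(x-na).\label{E}
\end{eqnarray}
Here $\alpha,\Phi>0$. The site frequency is $\Omega_0$ for a host atom and $\Omega_1$ for a defect, and $\Delta\Omega^2=\Omega_1^2-\Omega_0^2\neq0$. The additional boundary conditions\cite{Pekar} are
\begin{equation}
P_0=\theta P_1,\qquad P_{N+1}=\theta P_N,\qquad -1\le\theta\le1 .
\end{equation}
They include fixed ($\theta=0$) and free ($\theta=1$) ends. We define
\begin{equation}
q=\frac{\omega a}{c},\qquad w=\frac{\omega^2-\Omega_0^2}{2\Phi},\qquad
b=\frac{\pi\alpha\omega\sin q}{c\,\Phi},\qquad v=\frac{\Delta\Omega^2}{\Phi},
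\end{equation}
and assume $0<q<\pi$, so that $b>0$. Damping amounts to replacing $\omega^2$ by $\omega^2+2i\gamma\omega$ in $w$. We take $\gamma=0$ unless stated otherwise.

Integration of Eq. (\ref{E}) between the atoms gives, for $E_n=E(na)$,
\[
E_{n+1}+E_{n-1}=2\cos q\,E_n-4\pi(\omega/c)\sin q\,P_n .
\]
The column $\xi_n=\bigl(P_n,\ \alpha E_n/(2\Phi\sqrt b)\bigr)^T$ therefore obeys
\begin{equation}
\xi_{n+1}+\xi_{n-1}=(2\hat Q-v_n\Pi)\xi_n,\qquad
\hat Q=\left(\begin{array}{cc}w&\sqrt b\\-\sqrt b&\cos q\end{array}\right),\qquad \Pi=e_1e_1^T,
\label{rec}
\end{equation}
where $e_1=(1,0)^T$, and $v_n$ equals $v$ on defects and zero elsewhere. With $\sigma={\rm diag}(1,-1)$, the matrix $\sigma\hat Q$ is symmetric. The eigenvalues of $\hat Q$ are
\begin{equation}
Q_{f,s}=\cosh\kappa_{f,s}=\frac12\left[w+\cos q\pm\sqrt{(w-\cos q)^2-4b}\right].
\end{equation}
The spectral projectors $\Pi_\mu$ ($\mu=f,s$) have the elements $(\Pi_\mu)_{11}=A_\mu$ and $(\Pi_\mu)_{22}=1-A_\mu$, where
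\begin{equation}
A_f=\frac{Q_f-\cos q}{Q_f-Q_s},\qquad A_s=1-A_f=-\frac{Q_s-\cos q}{Q_f-Q_s}.
\end{equation}

We call the frequencies with real $Q_f>Q_s>1$ the main part of the gap. There the chain has a slowly decaying, photon-like wave and a rapidly decaying, exciton-like one, and $A_f>1$, $A_s<0$. For $q\ll1$ this region is the whole gap $0<\omega^2-\Omega_0^2-2\Phi<d^2$, $d^2=4\pi\alpha/a$, except for a strip of width $O(qd\sqrt\Phi)$ at its bottom.

All asymptotic statements below refer to a closed interval ${\cal I}$ in the main part of the gap. The constants in the error terms depend on ${\cal I}$ and on the parameters of the atoms. They do not depend on $\omega\in{\cal I}$, on $N$, or on the positions or concentration of the defects.

\subsubsection{Transmission through an arbitrary set of defects}

Let a wave arrive from the right. The second component of $\xi_n$ is then $te^{-iqn}$ for $n=0,1$, and $e^{-iqn}+re^{iqn}$ for $n=N,N+1$. With $B={\rm diag}(\theta,e^{iq})$, all the boundary conditions take the form
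\begin{equation}
\xi_0=B\xi_1,\qquad \xi_{N+1}-B\xi_N=\left(0,\ -2i\sin q\,e^{-iqN}\right)^T .\label{bc}
\end{equation}
Let $Y_n$ be the $2\times2$ matrix solution of Eq. (\ref{rec}) with $Y_0=B$, $Y_1=1$, and put $W=Y_{N+1}-BY_N$. The first condition gives $\xi_n=Y_n\xi_1$. The second is a linear system for $\xi_1$ with matrix $W$. Wherever $\det W\ne0$, Cramer's rule yields
\begin{equation}
t=-2i\sin q\;e^{-iq(N-1)}\,\frac{W_{11}}{\det W}.\label{t}
\end{equation}

To find $W$, introduce the matrix Chebyshev polynomials $U_0=0$, $U_1=1$, $U_{n+1}=2\hat QU_n-U_{n-1}$. For $Q_f\neq Q_s$ they equal $\sum_\mu\Pi_\mu\sinh(n\kappa_\mu)/\sinh\kappa_\mu$. Define
\[
R_n=U_n-U_{n-1}B,\qquad L_n=U_{N+1-n}-BU_{N-n},\qquad h_n=(U_n)_{11}.
\]
Equation (\ref{rec}) with the initial data for $Y_n$ is equivalent to
\begin{equation}
Y_n=R_n-\sum_{m<n}v_mU_{n-m}\Pi Y_m .\label{volterra}
\end{equation}
The iteration of this equation terminates. Using $\Pi U_n\Pi=h_n\Pi$ we obtain
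\begin{equation}
W=R_{N+1}-BR_N+\sum_{j\ge1}(-v)^j\sum_{n_1<\dots<n_j}h_{n_j-n_{j-1}}\cdots h_{n_2-n_1}\,L_{n_j}\Pi R_{n_1},\label{W}
\end{equation}
where $n_1,\dots,n_j$ run over the defect sites. Equations (\ref{t}) and (\ref{W}) solve the problem for any length and any dispersion, with or without damping. For a single defect at $n_0$ the sum is just $-vL_{n_0}\Pi R_{n_0}$.

\subsubsection{A single defect}

In the main part of the gap a defect is described by two numbers,
\begin{equation}
g_\mu=\frac{vA_\mu}{2\sinh\kappa_\mu},\qquad\mu=f,s,
\end{equation}
which are nonzero and have opposite signs. Two combinations of them govern the transmission:
\begin{equation}
\varepsilon_r=1-g_f-g_s,\qquad \varepsilon_a=1-g_f .\label{eps}
\end{equation}
Denote the distances to the ends by $n=n_0$ and $n'=N+1-n_0$, and put
\[
z_\mu=e^{\kappa_\mu},\qquad x=z_s^{-2n},\qquad x'=z_s^{-2n'},\qquad
\eta=x+x'+(z_s/z_f)^{\min(n,n')}.
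\]
We treat $\eta$ as small.

We begin with the surface. Let $Z=z_s\Pi_s+z_f\Pi_f$ and $S=Z-Z^{-1}$, so that $U_n=(Z^n-Z^{-n})S^{-1}$. Direct expansion gives
\begin{equation}
\chi(z)\equiv\det\left[1-B\left(\frac{\Pi_s}{z}+\frac{\Pi_f}{z_f}\right)\right]
=A_f\Bigl(1-\frac{\theta}{z_f}\Bigr)\Bigl(1-\frac{e^{iq}}{z}\Bigr)+A_s\Bigl(1-\frac{e^{iq}}{z_f}\Bigr)\Bigl(1-\frac{\theta}{z}\Bigr).
\end{equation}
Writing $\chi(z)=\chi_0-\chi_1/z$ and using $A_f+A_s=1$, one finds
\[
{\rm Im}(\chi_1\chi_0^*)=A_f(1-\theta/z_f)^2\sin q>0 .
\]
Hence $\chi$ has no real zero, and $\rho=\chi(1/z_s)/\chi(z_s)$ satisfies
\begin{equation}
{\rm Im}\,\rho=-\frac{2\sinh\kappa_s\,\sin q\;A_f(1-\theta/z_f)^2}{|\chi(z_s)|^2}<0 .\label{imrho}
\end{equation}
The matrices $C=1-BZ^{-1}$ and $\tilde C=1-Z^{-1}B$ have determinant $\chi(z_s)$, so we can define $D=C^{-1}(1-BZ)$ and $\tilde D=(1-ZB)\tilde C^{-1}$. Taking the determinant of the identity
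\[
D\Pi_s+\Pi_f=C^{-1}[1-B(z_s\Pi_s+\Pi_f/z_f)]
\]
gives ${\rm tr}(\Pi_sD)=\rho$. The same is true of $\tilde D=\sigma D^T\sigma$. Consequently
\[
X\equiv Z^{-n}\tilde DZ^{-n}=x[\rho\Pi_s+O(\eta)],\qquad
X'\equiv Z^{-n'}DZ^{-n'}=x'[\rho\Pi_s+O(\eta)].
\]

In this notation Eq. (\ref{W}) factorizes exactly:
\begin{equation}
W=CZ^{n'}VZ^{n}\tilde C,\qquad V=S^{-1}-X'S^{-1}X-v(1-X')S^{-1}\Pi S^{-1}(1-X).
\end{equation}
The last term of $V$ has rank one. Since $v(S^{-1}\Pi_\mu)_{11}=g_\mu$, we have
\begin{eqnarray}
\det V&=&\frac{1+O(xx')}{\det S}\left[1-v\left(S^{-1}-S^{-1}X-X'S^{-1}\right)_{11}+O(xx')\right]\nonumber\\
&=&\frac{1+O(xx')}{4\sinh\kappa_s\sinh\kappa_f}\left[\varepsilon_r+(x+x')\bigl(g_s\rho+O(\eta)\bigr)\right].
\end{eqnarray}
In the numerator of Eq. (\ref{t}) we use $Z^n=z_f^n[\Pi_f+O(\eta)]$, the same relation for $n'$, and $\Pi_f\Pi\Pi_f=A_f\Pi_f$. Because $e_1$ is a left and right eigenvector of $B$, this gives
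\begin{equation}
W_{11}=z_f^{N+1}\,\frac{A_f(1-\theta/z_f)^2}{2\sinh\kappa_f}\,[\varepsilon_a+O(\eta)].\label{W11}
\end{equation}
Collecting the factors, we arrive at
\begin{equation}
t=\tau\,e^{-\kappa_s(N+1)}\,\frac{\varepsilon_a+O(\eta)}{\varepsilon_r+(x+x')[g_s\rho+O(\eta)]},\qquad
\tau=-\frac{4i\sin q\sinh\kappa_s\,A_f(1-\theta/z_f)^2}{e^{iq(N-1)}\chi(z_s)^2}.\label{single}
\end{equation}
By Eq. (\ref{imrho}), $|\tau|=2|{\rm Im}\,\rho|$. By continuity, Eq. (\ref{single}) also holds for sufficiently weak damping, with moduli taken in the error terms.

The condition $\varepsilon_r=0$ is the equation of Ref. \onlinecite{DYL} for the local polariton frequency $\omega_r$. Indeed, Fourier representation of $S^{-1}$ gives
\[
\varepsilon_r=1-\Delta\Omega^2\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\left[\omega^2-\Omega_0^2-2\Phi\cos\varphi+d^2\sum_m\frac{q^2}{(\varphi+2\pi m)^2-q^2}\right]^{-1}.
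\]
The bracket increases with $\omega$, so $\varepsilon_r$ has at most one zero in ${\cal I}$, and this zero is simple. We denote a zero of $\varepsilon_a$ by $\omega_a$. The two frequencies never coincide, since $\varepsilon_a-\varepsilon_r=g_s\ne0$.

In the long-wave limit $g_s=O(q)$ and $g_f\to\Delta\Omega^2/\sqrt{(\omega^2-\Omega_0^2)^2-4\Phi^2}$. Thus, for $\Delta\Omega^2>0$ and small $q$, both $\omega_r^2$ and $\omega_a^2$ exist and lie close to $\Omega_0^2+\sqrt{(\Delta\Omega^2)^2+4\Phi^2}$, provided that this value is inside the gap.

Equation (\ref{single}) has three consequences for a long chain with $n_0/N$ bounded away from 0 and 1.

(i) Near $\omega_r$ we have $\varepsilon_a\simeq g_s$. The peak lies at $\varepsilon_r=-g_s(x+x'){\rm Re}\,\rho$, and its half-width in $\varepsilon_r$ is $|g_s{\rm Im}\,\rho|(x+x')$. Up to an exponentially small relative error, its height is
\begin{equation}
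|t|^2_{\max}=\frac{4xx'}{(x+x')^2}=\frac1{\cosh^2[\kappa_s(N+1-2n_0)]}.
\end{equation}
The boundary parameter $\theta$ affects the width and the shift, but not the height. This extends the unit peak of Ref. \onlinecite{MQW} to chains with dispersion.

(ii) Without damping $W_{11}$ is real. By Eq. (\ref{W11}) it changes sign near every point $\omega_a$ where $\varepsilon_a$ does, while $\det W\neq0$ there. The transmission of a finite chain therefore has an exact zero. Dispersion moves this zero away from $\Omega_1$ but does not fill it in.

(iii) Outside the peak the defect multiplies $t$ by $\varepsilon_a/\varepsilon_r$. The damping estimates of Ref. \onlinecite{DYL} rest on the assumption that dispersion only changes a parameter $\varepsilon$ in a factor $1/(1+\varepsilon)$. This is correct, with $\varepsilon=-g_s/(1-g_f)$.

\section{Chain with a finite concentration of defects}

Now let each site be a defect independently with probability $p$, $0<p<1$. Equation (\ref{rec}) gives
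\begin{equation}
W=(1,\,-B)\;T_N\cdots T_1\left(\begin{array}{c}1\\B\end{array}\right),\qquad
T_n=\left(\begin{array}{cc}2\hat Q-v_n\Pi&-1\\1&0\end{array}\right).\label{T}
\end{equation}
The product has Lyapunov exponents $\pm\lambda_1$ and $\pm\lambda_2$ per site, with $\lambda_1\ge\lambda_2\geq 0$. Appendix A shows that $W_{11}$ grows at the rate $\lambda_1$ and $\det W$ at the rate $\lambda_1+\lambda_2$. Thus, with probability one,
\begin{equation}
-\lim_{N\to\infty}\frac1N\ln|t|=\lambda_2>0 .\label{rate}
\end{equation}
This holds for every $p$ and every frequency with $0<q<\pi$, and the limit is independent of $\theta$. The localization length is $a/\lambda_2$.

To calculate $\lambda_2$ in the main part of the gap, we pass to the amplitudes of the evanescent waves. Between defects $\xi_n=\sum_{i=1}^4y_i\phi_i$, where $y_i\propto e^{k_in}$,
\[
(k_1,\dots,k_4)=(\kappa_f,\kappa_s,-\kappa_s,-\kappa_f),
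\]
and $\phi_i$ is the corresponding eigenvector of $\hat Q$ with first component 1. According to Eq. (\ref{volterra}), a defect at site $m$ adds $-vP_mU_{n-m}e_1$ to the solution, and $P_m=\sum_iy_i$. Since $\Pi_\mu e_1=A_\mu\phi_\mu$, the defect transforms the amplitudes as $y\to Jy$, with
\begin{equation}
J_{ij}=\delta_{ij}-G_i,\qquad (G_1,\dots,G_4)=(g_f,g_s,-g_s,-g_f).\label{J}
\end{equation}
We therefore have free exponential growth, interrupted at rare random points by a fixed matrix. Appendix B proves the following statement about such products.

{\it Let $J$ be an invertible matrix and $\Lambda={\rm diag}(e^{k_i})$, with ${\rm Re}\,k_i$ strictly decreasing. Suppose that}

(a) {\it $J_{12}\ne0$, $J_{21}\neq0$, and $J_{11}$, $J_{22}$ do not both vanish;}

(b) {\it every column of $J$ has a nonzero element in the first two rows.}

\noindent{\it Consider independent factors equal to $J\Lambda$ with probability $p$ and to $\Lambda$ otherwise. The largest Lyapunov exponent of their product is}
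\begin{equation}
\lambda={\rm Re}\,k_1-\delta\,F\!\left(|J_{11}|^{2p/\delta}\right)+O(p),\qquad\delta={\rm Re}(k_1-k_2),\label{lemma}
\end{equation}
{\it where}
\begin{equation}
F(u)=\frac{1-u}{3-u}\quad(0\le u\le1),\qquad F(u)=0\quad(u>1).\label{F}
\end{equation}
{\it The error is uniform on compact sets of $J$ and $k_i$ satisfying these hypotheses, including points with $J_{11}=0$.}

For the matrix (\ref{J}) we have $J_{11}=\varepsilon_a$, $J_{21}=-g_s$, $J_{1i}=-g_f$ for $i>1$, and $J_{22}-J_{11}=g_f-g_s\neq0$. The hypotheses hold on all of ${\cal I}$, so
\begin{equation}
\lambda_1=\kappa_f-(\kappa_f-\kappa_s)\,F\!\left(|\varepsilon_a|^{2p/(\kappa_f-\kappa_s)}\right)+O(p).\label{l1}
\end{equation}

The sum $\lambda_1+\lambda_2$ is the largest exponent for the minors $y_{ij}=y_iy_j'-y_jy_i'$ of two solutions. A defect transforms them as
\begin{equation}
y_{ij}\to y_{ij}-G_i\sum_ky_{kj}-G_j\sum_ky_{ik}.\label{minors}
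\end{equation}
The Wronskian $y_{14}/g_f+y_{23}/g_s$ is conserved both by this map and by free propagation. We may therefore restrict ourselves to the five-dimensional space where it vanishes, and put $y_{14}=g_fy_0$, $y_{23}=-g_sy_0$.

The coordinates $(y_{12},y_{13},y_0,y_{24},y_{34})$ grow freely at the strictly decreasing rates $\kappa_f+\kappa_s$, $\kappa_f-\kappa_s$, $0$, $\kappa_s-\kappa_f$, and $-\kappa_f-\kappa_s$. By Eq. (\ref{minors}), the first two rows of the defect matrix in these coordinates are
\begin{equation}
\left(\begin{array}{ccccc}
\varepsilon_r&-g_s&-2g_fg_s&g_f&0\\
g_s&\varepsilon_r+2g_s&2g_fg_s&0&g_f
\end{array}\right).
\end{equation}
Conditions (a) and (b) hold again, now with $\delta=2\kappa_s$. Hence
\begin{equation}
\lambda_1+\lambda_2=\kappa_f+\kappa_s-2\kappa_sF\!\left(|\varepsilon_r|^{p/\kappa_s}\right)+O(p).
\end{equation}
Subtracting Eq. (\ref{l1}), we obtain our main result:
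\begin{equation}
\lambda_2=\kappa_s-2\kappa_s\,F\!\left(|\varepsilon_r|^{p/\kappa_s}\right)+(\kappa_f-\kappa_s)\,F\!\left(|\varepsilon_a|^{2p/(\kappa_f-\kappa_s)}\right)+O(p),\label{main}
\end{equation}
uniformly for $\omega\in{\cal I}$. The error term covers all cluster effects, even at frequencies where a pair or a larger group of defects is exactly resonant.

For sufficiently weak damping the hypotheses of Eq. (\ref{lemma}) persist by continuity, and the limit in Eq. (\ref{rate}) is still $\lambda_2$ (Appendix A). Equation (\ref{main}) then holds with $\kappa_\mu$ replaced by ${\rm Re}\,\kappa_\mu$ and with complex $\varepsilon_r$ and $\varepsilon_a$.

When $p|\ln|\varepsilon_{r,a}||$ is small, Eq. (\ref{main}) reduces to $\kappa_s+p\ln|\varepsilon_r/\varepsilon_a|+O(p)$. This is what independent defects would give, according to (iii). The logarithms diverge at $\omega_r$ and $\omega_a$, and the function $F$ describes how the divergences are cut off. Since $F(0)=1/3$, the lossless chain has
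\begin{equation}
\lambda_2(\omega_r)=\frac{\kappa_s}{3}+O(p),\qquad
\lambda_2(\omega_a)=\frac{2\kappa_s+\kappa_f}{3}+O(p).\label{third}
\end{equation}
As $p\to0$, the dip and the spike become exponentially narrow but keep their heights.

The origin of the factor $1/3$ can be seen from the proof. At $\omega_a$ we have $J_{11}=0$, so a solution cannot grow at the fast rate in two consecutive intervals between defects. It must spend some intervals in the slow wave. For exponentially distributed intervals, the best admissible choice covers two thirds of the chain. At $\omega_r$ the same constraint acts on the minors.

The denominator $3-u$ and the variable $|\varepsilon_r|^{p/\kappa_s}$ are familiar from the density of states of a single-wave impurity band.\cite{Schmidt,BD,LGP} The dip is the counterpart of that result. What Eq. (\ref{main}) adds is its validity in the presence of a second wave, the spike, and a uniform error bound.

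Equation (\ref{third}) has two implications for the simulations of Ref. \onlinecite{DYL}. First, the peak localization length was found there to be proportional to $p$, and Ref. \onlinecite{JOSA} obtained the same law for overlapping local states. In an infinite chain this law cannot continue to $p\to0$: the peak length tends to $3l_0$, where $l_0=a/\kappa_s$.

Second, the averaged transmission of a long dilute chain does not represent a typical sample. A configuration with one central defect has probability $p(1-p)^{N-1}$, and by Eq. (\ref{single}) its transmission at $\omega_r$ stays bounded away from zero. Therefore $\langle|t|^2\rangle\ge{\rm const}\times p(1-p)^N$, whereas a typical sample has $|t|^2=\exp\{-N[2\kappa_s/3+O(p)]\}$.

\section{Conclusion}

We have solved the tunneling problem of Ref. \onlinecite{DYL} without neglecting the interaction between the dipoles. The transmission through any set of defects is given by Eqs. (\ref{t}) and (\ref{W}). In the main part of the gap a defect enters through two functions of frequency: $\varepsilon_r$ vanishes at the resonance and $\varepsilon_a$ at the Fano zero. The same two functions determine the localization length of a dilute random chain through Eq. (\ref{main}).

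The exact solution and Eq. (\ref{rate}) hold at all concentrations and throughout the gap. Equations (\ref{single}) and (\ref{main}) exclude the narrow strip at the bottom of the gap where the decay constants are complex. The constant in the error term of Eq. (\ref{main}) is not uniform as $\kappa_s\to0$. The formula thus describes the limit $p\to0$ for a given chain, and does not describe the developed pass band with $pl_0\gg a$ studied in Ref. \onlinecite{JOSA}.

\appendix

\section{Decay Rate of the Transmission}

We use two published results on products of independent, identically distributed matrices that take finitely many values. A semigroup of matrices is strongly irreducible if it preserves no finite union of nonzero proper subspaces. It is proximal if one of its elements has a unique, simple eigenvalue of largest modulus.

(A) If the matrices generate a Zariski-dense subsemigroup of ${\rm Sp}(4,{\bf R})$, then $\lambda_1>\lambda_2>0$. The semigroup is then proximal both on vectors and on the five-dimensional irreducible part of the exterior square.\cite{GM,BQ}

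(B) Suppose that real or complex invertible matrices generate a strongly irreducible, proximal semigroup. For any fixed nonzero vector $u$ and linear form $f$, the quantity $N^{-1}\ln|f(T_N\cdots T_1u)|$ tends almost surely to the largest Lyapunov exponent.\cite{GR,BQ}

We first verify Zariski density, following the general approach of Goldsheid.\cite{Goldsheid} Since $\sigma\hat Q$ is symmetric, the host and defect matrices $T_h$ and $T_d$ preserve the symplectic form
\[
[\psi,\psi']=\psi_+^T\sigma\psi'_--\psi_-^T\sigma\psi'_+,\qquad\psi=(\psi_+,\psi_-).
\]
The Zariski closure of the semigroup they generate is a group. It contains $T_dT_h^{-1}$, which is the map $\psi\to\psi-v[u_0,\psi]u_0$ with $u_0=(e_1,0)$. It contains all powers of this map, and hence the same map with an arbitrary $v$.

Identify the symplectic Lie algebra with the span of symmetric products $uu'$, acting as $\psi\to[u,\psi]u'+[u',\psi]u$. The Lie algebra of our group contains $u_0^2$. By conjugation it contains $u_j^2$ for all $u_j=T_h^ju_0$. The vectors
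\[
u_{-2}=-(e_1,2\hat Qe_1),\quad u_{-1}=-(0,e_1),\quad u_0=(e_1,0),\quad u_1=(2\hat Qe_1,e_1)
\]
form a basis because $b\neq0$, and $[u_j,u_{j+1}]=1$. The commutator of $u_iu_j$ with $u_{j+1}^2$ is
\[
2[u_i,u_{j+1}]\,u_ju_{j+1}+2u_iu_{j+1}.
\]
Setting $i=j$ shows that the algebra contains $u_ju_{j+1}$. Induction on $j-i$ then gives all the products $u_iu_j$, so the group is the whole symplectic group. This group is connected, and both representations in (A) are irreducible over the complex numbers. They are therefore strongly irreducible for our semigroup.

By Eq. (\ref{T}), $W_{11}$ is a matrix element of the product between fixed nonzero vectors. According to (A) and (B), it grows at the rate $\lambda_1$.

By the Cauchy--Binet formula, $\det W$ is a matrix element of the exterior square. The vector on the right is the wedge product of $(e_1,\theta e_1)$ and $(e_2,e^{iq}e_2)$, where $e_2=(0,1)^T$. The symplectic form vanishes on this pair, so the wedge product lies in the five-dimensional part. The linear form on the left is a nonzero wedge product of two rows. It is not a multiple of the symplectic form, and hence does not vanish on that part. By (B), $\det W$ grows at the rate $\lambda_1+\lambda_2$, and Eq. (\ref{rate}) follows from Eq. (\ref{t}).

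With weak damping and $\omega\in{\cal I}$, the same argument gives Zariski density in ${\rm Sp}(4,{\bf C})$. The matrix $T_h$ is itself proximal in both representations, because ${\rm Re}\,\kappa_f>{\rm Re}\,\kappa_s>0$. So (B) again identifies the limit as $\lambda_2$.

\section{Products of Transfer Matrices with Rare Defects}

Here we prove Eq. (\ref{lemma}). The letter $M$ denotes constants that are independent of $p$ and uniform on the compact set in question. We write $\nu$ for the size of the matrices and use the maximum norm.

Dividing $\Lambda$ by $e^{k_2}$, we may assume that ${\rm Re}\,k_1=\delta$, $k_2=0$, and ${\rm Re}\,k_i<0$ for $i>2$. The distances $\ell_j$ between defects are independent, with ${\rm Prob}(\ell_j=\ell)=p(1-p)^{\ell-1}$ and mean $1/p$. We call multiplication by $J\Lambda^{\ell_j}$ step $j$. By the law of large numbers,
\begin{equation}
\frac{\lambda}{p}=\lim_{m\to\infty}\frac1m\left\langle\ln\|J\Lambda^{\ell_m}\cdots J\Lambda^{\ell_1}\|\right\rangle .\label{perdefect}
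\end{equation}
Define $s\in[0,\infty]$ by $e^{-s}=\min(|J_{11}|,1)$, and let
\begin{equation}
K_m=\max_{{\cal S}\subset\{1,\dots,m\}}\Bigl[\,\delta\sum_{j\in{\cal S}}\ell_j-s\,\#\{j:\ j\in{\cal S},\ j+1\in{\cal S}\}\Bigr].\label{K}
\end{equation}
For $s=\infty$, adjacent elements of ${\cal S}$ are forbidden. We show that the limit (\ref{perdefect}) differs from $\lim\langle K_m\rangle/m$ by at most $M$, and then evaluate the latter.

\subsubsection{Upper bound}

An element of the product is a sum over at most $\nu^m$ paths $i_1,\dots,i_{m+1}$, with weights $\prod_jJ_{i_{j+1}i_j}e^{k_{i_j}\ell_j}$. Take ${\cal S}=\{j\le m:\ i_j=1\}$. Since $|J_{11}|\le Me^{-s}$, each weight has modulus at most $M^me^{K_m}$. The logarithm of the norm is therefore at most $K_m+Mm$.

\subsubsection{Lower bound}

We must control cancellations between paths. Apply the product to a fixed unit vector, and let $y$ be the result before a given step. Call the step good if, for every row $l$,
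\begin{equation}
\Bigl|\sum_iJ_{li}e^{k_i\ell}y_i\Bigr|\ge\frac12\max_i\left|J_{li}e^{k_i\ell}y_i\right| ,\label{good}
\end{equation}
and bad otherwise.

Because the ${\rm Re}\,k_i$ are distinct, the moduli of two nonzero terms in a row can be within a factor $2\nu$ of each other for at most $M$ values of $\ell$. If this happens for no pair and no row, the largest term dominates and Eq. (\ref{good}) holds. So, whatever $y$ is, at most $M$ values of $\ell$ are bad. The distance $\ell_j$ is independent of $y$, and $\ell p(1-p)^{\ell-1}\le1$. Hence
\begin{equation}
{\rm Prob}(j\ {\rm is\ bad})\le Mp,\qquad\langle\ell_j{\bf 1}_{j\ {\rm bad}}\rangle\le M .\label{bad}
\end{equation}

Call a step lost if it is bad, if it is one of the three steps following a bad one, or if it is one of the first three steps. Let $\Sigma$ be the sum of $\ell_j$ over the lost steps. Later distances are independent of whether step $j$ is bad, so Eq. (\ref{bad}) gives
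\begin{equation}
\langle\Sigma\rangle\le3/p+Mm .\label{lost}
\end{equation}

Since $J$ is invertible, any step reduces $\ln\|y\|$ by at most $M\ell_j$. We use this bound for bad steps and for maximal runs of at most three good steps.

Consider now a maximal run of $h>3$ good steps, and number them $1,\dots,h$. Let $K'$ be the maximum (\ref{K}) for steps $4,\dots,h$ alone. By Eq. (\ref{good}), the final norm is at least $2^{-h}|y_{i_1}|$ times the modulus of the weight of any single path, where $y$ is the vector at the start of the run. Choose $i_1$ to be its largest component. By (b) we can choose $i_2\in\{1,2\}$ with $|J_{i_2i_1}|\ge1/M$. By (a), at least one of the following cases occurs.

If $|J_{22}|\ge1/M$, take $i_3=i_{h+1}=2$. For $4\le j\le h$ take $i_j=1$ on the set that realizes $K'$, and $i_j=2$ off it. Each transition $1\to1$ from then on contributes at least $e^{-s}$, and every other transition at least $1/M$.

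If $|J_{11}|\ge1/M$, take $i_j=1$ for all $j\ge3$. Every transition contributes at least $1/M$, and $\delta\sum_{j\ge4}\ell_j\ge K'$.

In both cases $\ln\|y\|$ increases over the run by at least $K'-Mh-M(\ell_1+\ell_2+\ell_3)$. Moreover, since $s\ge0$, the quantity $K_m$ is at most the sum of $K'$ over the runs plus $\delta\Sigma$. Adding all contributions, we find after $m$ steps
\[
\ln\|y\|\ge K_m-Mm-M\Sigma .
\]
Together with Eq. (\ref{lost}) and the upper bound, this reduces the problem to the calculation of $\langle K_m\rangle$.

\subsubsection{Solution of the optimization problem}

We can write $\ell_j=\lceil\zeta_j/|\ln(1-p)|\rceil$, where the $\zeta_j$ are independent exponential variables of mean one. Then $\langle|\ell_j-\zeta_j/p|\rangle\le2$. Replacing $\ell_j$ by $\zeta_j/p$ thus changes $\langle K_m\rangle$ by at most $2\delta m$.

After this replacement, measure $K_m$ in units of $\delta/p$ and put $s'=sp/\delta$. Distinguishing whether the last two indices belong to ${\cal S}$, we get
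\[
K_{j+1}=\max\left\{K_j,\ \zeta_{j+1}+\max(K_j-s',K_{j-1})\right\},\qquad K_0=K_{-1}=0 .
\]
The increments $\Delta_j=K_j-K_{j-1}$ therefore satisfy
\begin{equation}
\Delta_{j+1}=\max\{0,\ \zeta_{j+1}-\min(\Delta_j,s')\}.
\end{equation}
The exponential law has no memory. So $\Delta_j$ is exponential with mean one with some probability $\mu_j$, and is zero otherwise. With $u=e^{-2s'}=\min(|J_{11}|,1)^{2p/\delta}$,
\begin{equation}
\mu_{j+1}=\left\langle e^{-\min(\Delta_j,s')}\right\rangle=1-\mu_j+\mu_j\,\frac{1+u}{2}.
\end{equation}
This map is a contraction, and $\langle\Delta_j\rangle=\mu_j\to2/(3-u)=1-F(u)$. For $u=0$ the limit is the known value $2/3$ for the maximum-weight independent set of a cycle with exponential weights.\cite{GNS}

In the original units, $\lambda=\delta[1-F(u)]+O(p)$. Restoring ${\rm Re}\,k_2$ gives Eq. (\ref{lemma}).

\begin{references}
\bibitem{local} L.I. Deych and A.A. Lisyansky, Phys. Lett. A {\bf 240}, 329 (1998); V.S. Podolsky, L.I. Deych, and A.A. Lisyansky, Phys. Rev. B {\bf 57}, 5168 (1998).

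\bibitem{numeric} L.I. Deych and A.A. Lisyansky, Phys. Lett. A {\bf 243}, 156 (1998).

\bibitem{DYL} L.I. Deych, A. Yamilov, and A.A. Lisyansky, Phys. Rev. B {\bf 59}, 11339 (1999); see also Europhys. Lett. {\bf 46}, 524 (1999).

\bibitem{MQW} L.I. Deych, A. Yamilov, and A.A. Lisyansky, Phys. Rev. B {\bf 64}, 075321 (2001).

\bibitem{Fano} U. Fano, Phys. Rev. {\bf 124}, 1866 (1961).

\bibitem{JOSA} A. Yamilov, L.I. Deych, and A.A. Lisyansky, J. Opt. Soc. Am. B {\bf 17}, 1498 (2000).

\bibitem{Schmidt} H. Schmidt, Phys. Rev. {\bf 105}, 425 (1957).

\bibitem{Lifshitz} I.M. Lifshitz, Sov. Phys. Usp. {\bf 7}, 549 (1965).

\bibitem{BD} Yu.A. Bychkov and A.M. Dykhne, Sov. Phys. JETP {\bf 24}, 1290 (1967).

\bibitem{LGP} I.M. Lifshits, S.A. Gredeskul, and L.A. Pastur, {\it Introduction to the Theory of Disordered Systems} (Wiley, New York, 1988).

\bibitem{Pekar} S.I. Pekar, Sov. Phys. JETP {\bf 6}, 785 (1958).

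\bibitem{GM} I.Ya. Goldsheid and G.A. Margulis, Russ. Math. Surveys {\bf 44}(5), 11 (1989).

\bibitem{BQ} Y. Benoist and J.-F. Quint, {\it Random Walks on Reductive Groups} (Springer, Cham, 2016), Chaps. 6, 10, and 14.

\bibitem{GR} Y. Guivarc'h and A. Raugi, Z. Wahrsch. Verw. Gebiete {\bf 69}, 187 (1985).

\bibitem{Goldsheid} I.Ya. Goldsheid, Commun. Math. Phys. {\bf 174}, 347 (1995).

\bibitem{GNS} D. Gamarnik, T. Nowicki, and G. Swirszcz, Random Struct. Algorithms {\bf 28}, 76 (2006).
\end{references}
\end{document}
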